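\documentclass[reqno,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\ord{\operatorname{ord}}
\newcommand\cO{\mathcal O}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
\newcommand\cW{\mathcal W}

\title[A birational Tate theorem]{A birational Tate theorem for regular varieties with nef canonical or anti-canonical divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a regular projective $n$-fold with nef canonical divisor is smooth over its field of constants if it is birational to a variety of degree at most $d$ and the characteristic exceeds a bound depending only on $n$ and $d$. For nef anti-canonical divisors, the same holds if the variety contracts birationally onto one of bounded degree and index, or onto any toric variety. We also show that smoothness is invariant under $K$-equivalence in every characteristic.
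\end{abstract}
\maketitle

\section{Introduction}
In characteristic $p>0$, a fibration with smooth total space may have only singular fibers. Its generic fiber is then regular but not smooth over an imperfect field. The simplest instance is the curve $y^2=x^p-t$ over $\mathbb F_p(t)$, for $p$ odd. The genus of this curve grows with $p$, and one expects in general that non-smooth regular varieties become more complicated as $p$ grows. For a regular projective variety $X$ with $H^0(X,\cO_X)=k$, the following is known:
\begin{itemize}
\item If $X$ is a curve of genus $g$, then it is smooth for $p>2g+1$ (Tate \cite{Tat52}).
\item If $X$ is a del Pezzo surface, then it is smooth for $p\ge11$ (\cite{PW22,BT22}).
\item If $X$ is a surface with $-K_X$ nef, then it is geometrically integral for $p\ge7$ (Wang and Zhang \cite{WZ26}, who also ask whether it is geometrically normal for large $p$).
\item If $X\subset\mathbb P^N$ is defined by equations of degree at most $d$, then it is smooth for $p$ large in terms of $N$ and $d$. This comes from generic smoothness in characteristic zero; compare \cite{Lyu26}.
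\end{itemize}
Tate's theorem is a statement about function fields, whereas the last result needs a bounded embedding of $X$ itself. In dimension at least two the function field alone cannot decide smoothness, because blowing up an inseparable point can destroy it (Example~\ref{ex:blowup}). Some positivity of $K_X$ or $-K_X$ has to be imposed.

\begin{question}\label{ques}
Let $X$ be a regular projective variety with $K_X$ or $-K_X$ nef.
\begin{itemize}
\item[\rm(Q1)] Does smoothness of $X$ depend only on its $K$-equivalence class?
\item[\rm(Q2)] Is $X$ smooth once $p$ is large compared with the degree of a birational model?
\end{itemize}
\end{question}

\subsection{The main results}
In all statements, $k$ is algebraically closed in the function fields under consideration. Our main theorem concerns (Q2) and holds in every dimension.

\begin{theorem}\label{thm:main}
For all positive integers $n,d$ there is a number $p_0(n,d)$ with the following property. Let $X$ be a regular projective variety of dimension $n$ over a field $k$ of characteristic $p>p_0(n,d)$, and let $\varphi\colon X\dashrightarrow V$ be a birational map to a projective variety of degree at most $d$. Assume one of the following:
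\begin{enumerate}[\rm(a)]
\item $K_X$ is nef;
\item $-K_X$ is nef, $V$ is normal, $K_V$ has Cartier index at most $d$, and $\varphi^{-1}$ contracts no divisor.
\end{enumerate}
Then $X$ is smooth over $k$.
\end{theorem}

No bound is placed on a polarization of $X$, on its Picard number, on the map $\varphi$, or on $[k:k^p]$. The proof uses neither resolution of singularities nor the minimal model program in characteristic $p$. It rests on a criterion, valid for all $p$, which detects smoothness from the log discrepancies $A_X(E)$ and needs them only approximately.

\begin{theorem}\label{thm:criterion}
Let $k$ be a finitely generated field of characteristic $p>0$, and let $X$ be a regular projective variety of dimension $n$ over $k$. Let $Y$ be a projective variety birational to $X$, and let $B$ be a $\mathbb Q$-divisor, not necessarily effective, such that $(Y,B)$ is log smooth over $k$. If
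\begin{equation}\label{eq:close}
 |A_{Y,B}(E)-A_X(E)|\le\frac{A_X(E)}{2n+4}
\end{equation}
for every divisor $E$ over $X$, then $X$ is smooth over $k$.
\end{theorem}

In particular (Q1) has a positive answer, even without nefness.

\begin{corollary}\label{cor:K}
Over any field, a regular projective variety that is $K$-equivalent to a smooth projective variety is smooth. In particular, in a given birational class either all regular projective varieties with nef canonical divisor are smooth, or none is.
\end{corollary}

\begin{remark}
\begin{enumerate}[\rm(1)]
\item In (a) the dependence on $d$ is necessary (Example~\ref{ex:curve}). In (b), nefness cannot be replaced by bigness, or by the assumption that $X$ is of Fano type, even for $V=\mathbb P^2$ (Example~\ref{ex:blowup}).
\item One would like a bound depending only on $n$ for \emph{all} regular varieties with $-K_X$ nef. This paper falls short of that. It obtains such bounds for the classes in Corollary~\ref{cor:toric}, but does not cover, for example, K3 surfaces of arbitrary degree, and so does not contain the theorem of \cite{WZ26}. Our $p_0(n,d)$ is not effective.
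\end{enumerate}
\end{remark}

\subsection{Applications}
For varieties of toric origin the degree drops out of the statement.

\begin{corollary}\label{cor:toric}
Let $X$ be a regular projective variety of dimension $n$ in characteristic $p$.
\begin{enumerate}[\rm(1)]
\item If $-K_X$ is nef and $X$ has a birational contraction onto a split projective toric variety, then $X$ is smooth for $p$ larger than a bound depending only on $n$.
\item Suppose that $K_X$ is nef and that $X$ is birational to a hypersurface in $\mathbb G_m^{n+1}$ whose Newton polytope has dimension $n+1$ and exactly $g\ge1$ interior lattice points. Then $X$ is smooth for $p$ larger than a bound depending only on $n$ and $g$.
\end{enumerate}
\end{corollary}

Part (1) includes every regular blow-up of $\mathbb P^n$ with nef anti-canonical divisor. Part (2), with $g=1$, includes every regular minimal model of a hypersurface with reflexive Newton polytope. No nondegeneracy of the equation is required.

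\begin{corollary}\label{cor:alb}
Let $Z$ be a smooth projective variety over an algebraically closed field of positive characteristic, with $-K_Z$ nef. If the generic fiber of its Albanese morphism satisfies the hypotheses of Theorem~\ref{thm:main} or Corollary~\ref{cor:toric}, including the bound on $p$, then the Albanese morphism is smooth.
\end{corollary}

\subsection{Strategy of the proof}
Spread $X$ out to a morphism $f\colon\cX\to T$ of smooth varieties over a finite field. Push the canonical measure on $\cX(\mathbb F_q[[z]])$ forward to $T(\mathbb F_q[[z]])$. Its Fourier coefficients of first order count the critical points of $f$, with no cancellation. For the weighted measure of a log smooth pair these coefficients vanish. Under \eqref{eq:close}, the two measures agree, after rounding the weight, outside a set too small to account for even one critical point. This proves Theorem~\ref{thm:criterion}; see \S\ref{sec:criterion}.

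For Theorem~\ref{thm:main}, take a smooth model $Y$ of bounded degree. Using nefness and the Cartier operator, we approximate $A_X$ to within $A_Y/j$ by means of an ideal on $Y$ whose degree is bounded in terms of $n,d,j$. For large $p$ this ideal has a log resolution that is log smooth over $k$. It remains to bound $A_Y$ by a uniform multiple of $A_X$. In case (a) this is the negativity lemma. In case (b) we deduce it from a theorem of Birkar in characteristic zero; see \S\ref{sec:main}.

The comparison of measures on birational models is due to Batyrev \cite{Bat99} and Wang \cite{Wan98}. Aizenbud and Avni \cite{AA16} relate push-forward measures to singularities of fibers. The closest precedent for Corollary~\ref{cor:K} that we know is the work of Lunardon and Nicaise \cite{LN24}, who use the birational invariance of motivic zeta functions to obstruct smooth fillings of $K$-trivial degenerations. Lemma~\ref{lem:approx} is a form of Demailly's approximation \cite{Dem92}, and its proof follows the test ideal argument of \cite{Mus13}.

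\section{Preliminaries}
\subsection{Conventions}
\begin{itemize}
\item A \emph{variety} over $k$ is an integral projective $k$-scheme such that $k$ is algebraically closed in its function field. Its degree refers to an embedding in some $\mathbb P^N_k$.
\item A \emph{divisor over $X$} is a prime divisor $E$ on a normal variety birational to $X$. If $X$ is normal and $K_X+B$ is $\mathbb Q$-Cartier, then $A_{X,B}(E)$ is the log discrepancy, and $A_X=A_{X,0}$; see \cite[Chapter~2]{Kol13}. For $v=c\ord_E$ we put $A_{X,B}(v)=cA_{X,B}(E)$. Canonical divisors on birational models are chosen compatibly.
\item Regular varieties $X,Y$ are \emph{$K$-equivalent} if $K_X$ and $K_Y$ have the same pullback to some normal common birational model. Then $A_X=A_Y$.
\item A \emph{birational contraction} is a birational map of normal varieties whose inverse contracts no divisor.
\item $(Y,B)$ is \emph{log smooth over $k$} if $Y$ is smooth over $k$ and $B$ is supported on a reduced divisor $\Sigma=\sum\Sigma_l$ such that every nonempty intersection of $m$ distinct components is smooth over $k$ of codimension $m$.
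\item If $k$ is finitely generated over $\mathbb F_p$, we trivialize $\det\Omega_{k/\mathbb F_p}$ and identify the canonical sheaf on the regular locus of $X$ with $\det\Omega_{X/\mathbb F_p}$.
\end{itemize}

\subsection{Log discrepancies}
If $X$ is regular, then $A_X(E)\ge1$. Moreover, for every nonzero ideal $\mathfrak d\subset\cO_X$,
\begin{equation}\label{eq:mult}
 \ord_E(\mathfrak d)\le \Bigl(\max_{x}\operatorname{mult}_x\mathfrak d\Bigr)A_X(E).
\end{equation}
For $(Y,\Sigma)$ as above, $A_{Y,\Sigma}(E)\ge0$. These standard facts are local and hold in any characteristic.

\begin{lemma}\label{lem:neg}
Let $X$ be a regular variety and $X\dashrightarrow V$ a birational map to a normal variety with $K_V$ $\mathbb Q$-Cartier.
\begin{enumerate}[\rm(1)]
\item If $K_X$ is nef, then $A_X\ge A_V$.
\item If $-K_X$ is nef and $X\dashrightarrow V$ is a birational contraction, then $A_X\le A_V$.
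\end{enumerate}
\end{lemma}
\begin{proof}
Let $\pi\colon W\to X$ and $\rho\colon W\to V$ be a normal common model, and put $J=\rho^*K_V-\pi^*K_X$. Then $A_X(E)=A_V(E)+\ord_E(J)$, and $\rho_*J\ge0$ because $A_X\ge1$. In (1), $-J$ is $\rho$-nef. In (2), $J$ is $\rho$-nef and $\rho_*J=0$. Apply the negativity lemma.
\end{proof}

\begin{theorem}[{special case of \cite[Theorem~1.8]{Bir21}}]\label{thm:birkar}
Let $V$ be a normal projective variety over an algebraically closed field of characteristic zero, and let $L$ be very ample on $V$. There is $t>0$ with the following property. If $\Delta,\Delta'$ are effective $\mathbb R$-Cartier divisors, $(V,\Delta)$ is $\frac12$-lc, and $L-\Delta$ and $L-\Delta'$ are ample, then $(V,\Delta+t\Delta')$ is log canonical.
\end{theorem}

\subsection{Arcs and measures}\label{sub:arcs}
Let $\cY$ be a smooth, geometrically connected, quasi-projective scheme of dimension $N$ over a finite field $\mathbb F$. For a finite extension $\mathbb F_q$ of $\mathbb F$, put $R=\mathbb F_q[[z]]$. The set $\cY(R)$ has a canonical measure $\mu_{\cY}$, for which every fiber of $\cY(R)\to\cY(R/z^{m})$ has mass $q^{-mN}$. The fibers for $m=1$ are called \emph{residue discs}. Arcs lying in a proper closed subset form a null set. Constants implied by $O(\cdot)$ are always independent of $q$.

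Suppose that $\cX$ is another such scheme, and that $\pi\colon\cW\to\cX$ and $\rho\colon\cW\to\cY$ are proper and birational, with $\cW$ normal. The valuative criterion identifies $\cX(R)$, $\cW(R)$ and $\cY(R)$ up to null sets. Locally $\mu_{\cX}$ and $\mu_{\cY}$ are the measures attached to generators of the canonical sheaves, so
\begin{equation}\label{eq:change}
 d\mu_{\cX}(y)=q^{-\ord_y(J)}\,d\mu_{\cY}(y),\qquad J=\rho^*K_{\cY}-\pi^*K_{\cX}.
\end{equation}

A \emph{cylinder} in the arc space of $\cY$ is the preimage of a constructible subset of a jet scheme, and its codimension is computed in that jet scheme. By the Lang--Weil upper bound, the $\mathbb F_q$-points of a cylinder of codimension $c$ have measure $O(q^{-c})$.

\begin{theorem}[{\cite[Theorem~A]{Zhu17}; see \cite{ELM04} for characteristic zero}]\label{thm:zhu}
Let $C$ be an irreducible closed cylinder that does not dominate $\cY$. The order of vanishing along the generic arc of $C$ is a valuation $v_C=c\ord_E$, where $E$ is a divisor over $\cY$ and $c$ is a positive integer. Moreover $\operatorname{codim}C\ge A_{\cY}(v_C)$.
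\end{theorem}

Together with \eqref{eq:mult}, this shows that for every nonzero ideal $\mathfrak d$ and every $c$, all sufficiently large $m$ satisfy
\begin{equation}\label{eq:tail}
 \mu_{\cY}\{y:\ord_y(\mathfrak d)>m\}=O(q^{-c}).
\end{equation}

\subsection{Limits in characteristic zero}\label{sub:limits}
Let $k_i$ be fields of characteristics $p_i\to\infty$. Fix a nonprincipal ultrafilter, and read ``almost all $i$'' with respect to it. The ultraproduct $\mathbf k$ of the $k_i$ is a field of characteristic zero.

A finitely generated subring $S\subset\mathbf k$ maps to $k_i$ for almost all $i$, and each nonzero element of $S$ has nonzero image for almost all $i$. A finite collection of finite type $\mathbf k$-schemes, morphisms and coherent sheaves spreads out over some $S$. It therefore has \emph{specializations} over almost all $k_i$, which we denote by the subscript $i$. Any property of the fibers over a dense open subset of $\operatorname{Spec}S$ holds for almost all specializations. This applies to geometric integrality, geometric normality, birationality, log smoothness, equalities of divisors, reflexivity, and invertibility of a sheaf, as well as to the failure of geometric integrality or invertibility. On projective schemes, $H^0$ commutes with almost all specializations.

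Conversely, every sequence of subspaces of $k_i^N$, with $N$ fixed, comes from a subspace of $\mathbf k^N$. This gives the first part of the next lemma.

\begin{lemma}\label{lem:limit}
Let $Y$ be a smooth variety of dimension $n$ over $\mathbf k$, with a very ample divisor $H$ and a line bundle $\mathcal L$.
\begin{enumerate}[\rm(1)]
\item If $\mathfrak a_i\subset\cO_{Y_i}$ are ideals with $\mathfrak a_i\otimes\mathcal L_i$ globally generated, then almost all $\mathfrak a_i$ are the specializations of one ideal $\mathfrak a$, and $\mathfrak a\otimes\mathcal L$ is globally generated.
\item If $G_i\ge0$ are divisors on $Y_i$ with $G_i\cdot H_i^{n-1}$ bounded, then almost all $G_i$ are the specializations of one divisor $G\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (2), put $e=G_i\cdot H_i^{n-1}$, which we may take to be constant. By (1) it suffices to show that $eH_i-G_i$ is globally generated, and this can be checked over $\overline{k_i}$. Given a point $y$, a general finite linear projection $g$ onto $\mathbb P^n$ is \'etale at $y$, and no other point of $g^{-1}(g(y))$ lies on $G_i$. So $g^*g_*G_i-G_i\in|eH_i-G_i|$ avoids $y$.
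\end{proof}

\section{Smoothness and log discrepancies}\label{sec:criterion}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $\mathbb F$ be the algebraic closure of $\mathbb F_p$ in $k$. Choose a smooth affine $\mathbb F$-scheme $T$ with function field $k$, and put $r=\dim T$. After shrinking $T$, we spread $X$, $(Y,B)$ and a normal common model out to projective $T$-schemes
\[
 \cX\xleftarrow{\ \pi\ }\cW\xrightarrow{\ \rho\ }\cY,\qquad B=\sum b_l\Sigma_l .
\]
We may assume that $\cW$ is normal, that $\cX$ is smooth over $\mathbb F$, and that $\cY$ and all strata of $\sum\Sigma_l$ are smooth over $T$ of the expected dimension. Write $f\colon\cX\to T$ for the structure morphism. By \eqref{eq:close}, $A_{Y,B}>0$, so every $b_l$ is less than $1$.

Let $J=\rho^*K_{\cY}-\pi^*K_{\cX}$. Outside a null set of $\cY(R)$ define
\[
 e(y)=\ord_y(J),\qquad e'(y)=\bigl\lfloor\tfrac12-\ord_y(B)\bigr\rfloor .
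\]
By \eqref{eq:change}, $\mu_{\cX}=q^{-e}\mu_{\cY}$. We compare this with $\mu':=q^{-e'}\mu_{\cY}$.

Fix a nontrivial additive character $\psi$ of $\mathbb F_q$, a point $s\in T(\mathbb F_q)$, and a nonzero cotangent vector $a$ at $s$. For an arc $y$ with image $\bar y\in T(R)$, put
\[
 \chi(y)=\begin{cases}\psi\bigl(a(\bar y'(0))\bigr)&\text{if }\bar y(0)=s,\\0&\text{otherwise,}\end{cases}
\]
where $\bar y'(0)$ is the tangent vector of $\bar y$. This function is the same on $\cX(R)$ and on $\cY(R)$.

\medskip
\emph{Step 1: The integral against $\mu_{\cX}$ counts critical points.}
Let $x\in\cX(\mathbb F_q)$ lie over $s$. On its residue disc, $y'(0)$ is uniformly distributed in the tangent space at $x$, and $\chi(y)=\psi(a\circ df_x(y'(0)))$. By orthogonality of characters,
\begin{equation}\label{eq:count}
 \int\chi\,d\mu_{\cX}=q^{-n-r}\,\#\{x\in\cX(\mathbb F_q):f(x)=s,\ a\circ df_x=0\}.
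\end{equation}

\medskip
\emph{Step 2: The integral against $\mu'$ vanishes.}
Consider a point of $\cY(\mathbb F_q)$. Take local parameters $t_1,\dots,t_r$ at its image in $T$, and equations of those $\Sigma_l$ that pass through it. Since the strata are smooth over $T$, these extend to local parameters $t_1,\dots,t_r,x_1,\dots,x_n$ on $\cY$. They identify the residue disc with $(zR)^{r+n}$ and $\mu_{\cY}$ with Haar measure. The function $e'$ depends only on the $x$-coordinates.

Choose $\delta>0$ with $(1+\delta)b_l<1$ for all $l$. For fixed $b<1$ we have $\int_{zR}q^{b\ord(x)}dx=O(1)$. Also $q^{-e'}\le q^{1/2+\ord(B)}$, and there are $O(q^{n+r})$ residue discs. Hence
\begin{equation}\label{eq:Lp}
 \int q^{-(1+\delta)e'}d\mu_{\cY}=O(q^{c_0})
\end{equation}
for some constant $c_0$. In particular $\mu'$ is finite.

On a disc over $s$, the function $\chi$ is a nontrivial character of the $t$-coordinates. Fubini's theorem gives
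\begin{equation}\label{eq:zero}
 \int\chi\,d\mu'=0 .
\end{equation}

\medskip
\emph{Step 3: Arcs with high contact are negligible.}
There are nonzero ideals $\mathfrak c_+,\mathfrak c_-$ on $\cY$ such that $\ord(J)=\ord(\mathfrak c_+)-\ord(\mathfrak c_-)$, both for arcs and for valuations. Indeed, $\rho$ is a blow-up, so there is an effective Cartier divisor $D$ on $\cW$ such that $-D$ is $\rho$-ample. Adding a pullback from $\cY$, we may assume that its support contains that of $J$. For large $h$, the divisors $hD+J$ and $hD$ are effective and their negatives are $\rho$-generated. Take $\mathfrak c_+=\rho_*\cO(-hD-J)$ and $\mathfrak c_-=\rho_*\cO(-hD)$.

Let $\mathfrak c$ be the product of $\mathfrak c_+$, $\mathfrak c_-$ and the ideals of the $\Sigma_l$. Put $U_m=\{y:\ord_y(\mathfrak c)>m\}$. The nonzero ideal $\mathfrak d=\pi_*(\mathfrak c\cO_{\cW})$ on $\cX$ satisfies $\ord_y(\mathfrak d)\ge\ord_y(\mathfrak c)$. So \eqref{eq:tail}, applied on $\cX$, bounds $\mu_{\cX}(U_m)$. Applied on $\cY$, together with \eqref{eq:Lp} and H\"older's inequality, it bounds $\mu'(U_m)$. We can thus fix $m$ such that
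\begin{equation}\label{eq:U}
 \mu_{\cX}(U_m)+\mu'(U_m)=O(q^{-n-r-1}).
\end{equation}
This estimate persists when $T$ is shrunk.

\medskip
\emph{Step 4: The remaining arcs with $e\ne e'$ are negligible.}
Prescribing the orders of $\mathfrak c_+$, $\mathfrak c_-$ and the $\Sigma_l$ divides the complement of $U_m$ into finitely many locally closed cylinders. On each of them $e$ and $e'$ are constant. Consider those with $e\ne e'$, and let $C$ be an irreducible component of the closure of one of them. Some prescribed order is positive, so $C$ does not dominate $\cY$.

There are finitely many such $C$, and they do not depend on $q$. Shrink $T$ so that each remaining $C$ dominates $T$, and so that the subset of the jet scheme defining it has equidimensional fibers over $T$. Then the arcs of $C$ with $\bar y(0)=s$ have $\mu_{\cY}$-measure $O(q^{-\operatorname{codim}C-r})$.

Let $v=v_C$ be the valuation of Theorem~\ref{thm:zhu}. It is trivial on $k$ because $C$ dominates $T$, so \eqref{eq:close} applies to it. We have $e=v(J)$ and $e'=\lfloor\frac12-v(B)\rfloor$. As $e$ is an integer different from $e'$,
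\[
 \tfrac12\le|v(J)+v(B)|=|A_X(v)-A_{Y,B}(v)|\le\frac{A_X(v)}{2n+4}.
\]
Thus $A_X(v)\ge n+2$, and then \eqref{eq:close} gives $A_{Y,B}(v)\ge n+\frac32$. Therefore
\begin{align*}
 \operatorname{codim}C+e&\ge A_Y(v)+v(J)=A_X(v)\ge n+2,\\
 \operatorname{codim}C+e'&\ge A_Y(v)-v(B)-\tfrac12=A_{Y,B}(v)-\tfrac12\ge n+1.
\end{align*}
Combining this with \eqref{eq:U}, the set of all arcs with $\bar y(0)=s$ and $e(y)\ne e'(y)$ has measure $O(q^{-n-r-1})$ for both $\mu_{\cX}$ and $\mu'$.

\medskip
\emph{Step 5: End of the proof.}
Suppose that $X$ is not smooth over $k$. Even over the smaller $T$, there is then a closed point $x\in\cX$ at which $df_x$ is not surjective. Let $\mathbb F_q$ range over the finite extensions of its residue field. Take $s=f(x)$ and $a\ne0$ with $a\circ df_x=0$. By \eqref{eq:count}, \eqref{eq:zero} and Step~4,
\[
 q^{-n-r}\le\Bigl|\int\chi\,d\mu_{\cX}-\int\chi\,d\mu'\Bigr|=O(q^{-n-r-1}).
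\]
This is impossible for large $q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:K}]
We may assume that the characteristic is positive. Let $X$ be regular and $K$-equivalent to a smooth variety $Y$. The two varieties and a common model are defined over a finitely generated subfield of $k$. Regularity, normality, smoothness and equality of the pulled back canonical divisors all descend to that subfield. Now apply Theorem~\ref{thm:criterion} with $B=0$. The last assertion follows because birational regular varieties with nef canonical divisors are $K$-equivalent, by Lemma~\ref{lem:neg}(1) applied in both directions.
\end{proof}

\section{Smoothness of varieties with nef canonical or anti-canonical divisors}\label{sec:main}
We first approximate a nef divisor on an arbitrary birational model by an ideal of controlled degree.

\begin{lemma}\label{lem:approx}
Let $Y$ be a smooth variety of dimension $n$ over a finitely generated field of characteristic $p$, and let $H$ be very ample on $Y$. Let $\rho\colon W\to Y$ be a birational morphism from a normal variety. Let $M$ be a divisor on $Y$ and $F$ an effective Cartier divisor on $W$ such that $\rho^*M-F$ is nef. Then there is a nonzero ideal $\mathfrak a\subset\cO_Y$ such that $\mathfrak a\otimes\cO_Y(K_Y+M+(n+2)H)$ is globally generated and
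\[
 \ord_E(F)-A_Y(E)\le\ord_E(\mathfrak a)\le\ord_E(F)
\]
for every divisor $E$ over $Y$.
\end{lemma}
\begin{proof}
The divisor $L=\rho^*(M+H)-F$ is nef and big. By Fujita vanishing \cite[Theorem~1.5]{Kee03} and Castelnuovo--Mumford regularity, some ample divisor $P$ on $W$ stays globally generated after adding any nef Cartier divisor. Write $m_0L\sim P+D$ with $D\ge0$. Then $mL-D$ is globally generated for all $m\ge m_0$. Regard its sections as sections of $m(M+H)$ on $Y$, and let $\mathfrak b_m$ be their base ideal. Then $\mathfrak b_m\otimes\cO_Y(m(M+H))$ is globally generated, and
\[
 \mathfrak b_m\cO_W=\cO_W(-mF-D).
\]

Let $\mathrm{Fr}$ be the absolute Frobenius, and let $\kappa^h\colon\mathrm{Fr}^h_*\omega_Y\to\omega_Y$ be the iterated Cartier operator. For $q=p^h\ge m_0$, define an ideal $\mathfrak a_{(h)}$ by
\[
 \mathfrak a_{(h)}\,\omega_Y=\kappa^h\bigl(\mathrm{Fr}^h_*(\mathfrak b_q\,\omega_Y)\bigr).
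\]
By the projection formula, $\mathfrak a_{(h)}\,\omega_Y(M+(n+2)H)$ is a quotient of a direct sum of copies of $\mathrm{Fr}^h_*\bigl(\omega_Y(q(n+1)H)\bigr)$. By Serre vanishing, the latter sheaf is $0$-regular, hence globally generated, for all $h$ at least some $h_0$.

The sheaf $\mathrm{Fr}^h_*\omega_Y$ is locally free, and $\kappa^h$ generates $\mathcal Hom(\mathrm{Fr}^h_*\omega_Y,\omega_Y)$ over $\mathrm{Fr}^h_*\cO_Y$. Expanding in a local basis therefore gives $\mathfrak b_q\subset\mathfrak a_{(h)}^{[q]}$, so
\[
 \ord_E(\mathfrak a_{(h)})\le\ord_E(F)+\tfrac1q\ord_E(D).
\]
For a rational top form $\theta$, put $\ell(\theta)=\ord_E(\theta)+1$. The operator $\kappa^h$ preserves forms regular at the generic point of $E$, and $\kappa^h(u^q\theta)=u\kappa^h(\theta)$. Hence $\ell(\kappa^h\theta)\ge\ell(\theta)/q$. A generator of $\omega_Y$ at the center of $E$ has $\ell=A_Y(E)$. It follows that
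\[
 \ord_E(\mathfrak a_{(h)})+A_Y(E)\ge\tfrac1q\bigl(\ord_E(\mathfrak b_q)+A_Y(E)\bigr)\ge\ord_E(F).
\]
The ideal $\mathfrak a=\sum_{h\ge h_0}\mathfrak a_{(h)}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the theorem fails for some $n,d$. Then there are non-smooth $X_i\dashrightarrow V_i$ over fields $k_i$ of characteristics $p_i\to\infty$, all of type (a) or all of type (b). Put $\varepsilon=1$ in case (a) and $\varepsilon=-1$ in case (b), so that $\varepsilon K_{X_i}$ is nef. From now on, assertions involving $i$ are meant for almost all $i$, as in \S\ref{sub:limits}.

\medskip
\emph{Step 1: Smooth models of bounded degree.}
The variety $V_i$ is geometrically irreducible. Its geometric multiplicity is a power of $p_i$ that divides its degree, so it is geometrically integral once $p_i>d$. The field $k_i$ is imperfect, hence infinite. A general linear projection therefore maps $V_i$ finitely and birationally onto a hypersurface $Z_i\subset\mathbb P^{n+1}_{k_i}$ of degree at most $d$. All these data and their properties descend to a finitely generated subfield, so we may assume that $k_i$ is finitely generated.

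The $Z_i$ are the specializations of a geometrically integral hypersurface $Z$ over $\mathbf k$. Let $V$ be its normalization, $\sigma\colon Y\to V$ a projective resolution, and $H$ a very ample divisor on $Y$. Then $Y_i$ is smooth over $k_i$ and birational to $X_i$.

In case (b), the specialization of $V$ is the normalization of $Z_i$, which is the given $V_i$. The reflexive sheaf $\cO_V(d!K_V)$ specializes to the invertible sheaves $\cO_{V_i}(d!K_{V_i})$. Hence $K_V$ is $\mathbb Q$-Cartier.

\medskip
\emph{Step 2: Approximating the log discrepancies of $X_i$.}
Choose normal common models $\pi_i\colon W_i\to X_i$ and $\rho_i\colon W_i\to Y_i$. Put
\[
 G_i=K_{Y_i}-\rho_{i*}\pi_i^*K_{X_i},\qquad
 M_i=\varepsilon(K_{Y_i}-G_i),\qquad
 F_i=\rho_i^*M_i-\varepsilon\pi_i^*K_{X_i}.
\]
The coefficient of a prime divisor $E$ in $G_i$ is $A_{X_i}(E)-1$, so $G_i\ge0$. The Cartier divisor $F_i$ is $\rho_i$-exceptional and $\rho_i^*M_i-F_i$ is nef, so $F_i\ge0$ by the negativity lemma. For all $E$,
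\begin{equation}\label{eq:AX}
 A_{X_i}(E)=A_{Y_i}(E)+\ord_E(G_i)+\varepsilon\ord_E(F_i).
\end{equation}

The degrees of the $G_i$ are bounded. In case (a), nefness gives $G_i\cdot H_i^{n-1}\le K_{Y_i}\cdot H_i^{n-1}$. In case (b), Lemma~\ref{lem:neg}(2) gives $G_i\le K_{Y_i/V_i}$. By Lemma~\ref{lem:limit}(2), the $G_i$ come from a divisor $G\ge0$ on $Y$. In case (b) we have $0\le G\le K_{Y/V}$, so $V$ is canonical and $G$ is $\sigma$-exceptional. Put $M=\varepsilon(K_Y-G)$.

Fix $j\ge1$ and apply Lemma~\ref{lem:approx} to $jM_i$ and $jF_i$. By Lemma~\ref{lem:limit}(1), the resulting ideals are the specializations $\mathfrak a_{j,i}$ of an ideal $\mathfrak a_j$ on $Y$ such that
\begin{equation}\label{eq:gg}
 \mathfrak a_j\otimes\cO_Y(K_Y+jM+(n+2)H)\quad\text{is globally generated.}
\end{equation}
Let $\tau_j\colon Y^j\to Y$ be a projective log resolution of $G$ and $\mathfrak a_j$, with $\mathfrak a_j\cO_{Y^j}=\cO(-N_j)$. Put
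\[
 B^j=-K_{Y^j/Y}-\tau_j^*G-\tfrac{\varepsilon}{j}N_j .
\]
The pair $(Y^j_i,B^j_i)$ is log smooth over $k_i$. Write $A^j$ and $A^j_i$ for the log discrepancy functions of $(Y^j,B^j)$ and $(Y^j_i,B^j_i)$. Then
\[
 A^j(E)=A_Y(E)+\ord_E(G)+\tfrac{\varepsilon}{j}\ord_E(\mathfrak a_j),
\]
and likewise for $A^j_i$. Lemma~\ref{lem:approx} and \eqref{eq:AX} give
\begin{equation}\label{eq:error}
 0\le\varepsilon\bigl(A_{X_i}-A^j_i\bigr)\le\tfrac1jA_{Y_i}.
\end{equation}

In case (a), $A_{Y_i}\le A_{X_i}$ by Lemma~\ref{lem:neg}(1). Taking $j=2n+4$, Theorem~\ref{thm:criterion} shows that $X_i$ is smooth, a contradiction. We assume (b) from now on.

\medskip
\emph{Step 3: There is $c\ge1$ such that $A_Y\le cA^j$ for all large $j$.}
This is a statement in characteristic zero, and we prove it over $\overline{\mathbf k}$. By \eqref{eq:error}, $A^j_i\ge A_{X_i}\ge1$. Thus $B^j_i\le0$, so $B^j\le0$ and $A^j\ge1$.

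Fix an ample Cartier divisor $H_0$ on $V$ and a divisor $\Gamma\ge0$ on $Y$ with
\[
 K_Y+(n+2)H+\Gamma\sim\sigma^*H_0 .
\]
Let $D_j$ be a general member of the linear system in \eqref{eq:gg}. By Bertini's theorem, $\tau_j^*D_j=N_j+D_j'$ with $D_j'$ smooth or empty. Hence
\[
 0\le\ord_E(D_j)-\ord_E(\mathfrak a_j)\le A_{Y^j}(E)\le A_Y(E).
\]
Put $\Theta_j=\frac1j(D_j+\Gamma)-G$ and $\Delta_j=\sigma_*\Theta_j$. Then $\Delta_j\ge0$, since $G$ is exceptional. As $M=G-K_Y$, we have $K_Y+\Theta_j\sim_{\mathbb Q}\frac1j\sigma^*H_0$. Therefore
\[
 K_Y+\Theta_j=\sigma^*(K_V+\Delta_j),\qquad \Delta_j\sim_{\mathbb Q}-K_V+\tfrac1jH_0 .
\]
Applying \eqref{eq:mult} to $\Gamma$, we find $c_1$, independent of $j$, such that
\begin{equation}\label{eq:Delta}
 A^j-\tfrac{c_1}{j}A_Y\le A_{V,\Delta_j}\le A^j .
\end{equation}

Choose a very ample divisor $L$ on $V$ with $L+K_V-H_0$ ample. Then $L-u\Delta_j$ is ample for all $j$ and all $u\in[0,1]$. Let $t$ be given by Theorem~\ref{thm:birkar}, and put $c=1+1/t$.

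We do not yet know that $(V,\Delta_j)$ is klt. Since $V$ is canonical, there is a largest $u\in[0,1]$ such that $(V,u\Delta_j)$ is $\frac12$-lc. Theorem~\ref{thm:birkar} gives $t\ord_E(\Delta_j)\le A_{V,u\Delta_j}(E)$ for all $E$. Using $K_{Y/V}\ge0$, we obtain
\begin{equation}\label{eq:u}
 A_Y(E)\le A_V(E)=A_{V,u\Delta_j}(E)+u\ord_E(\Delta_j)\le c\,A_{V,u\Delta_j}(E).
\end{equation}
If $u<1$, some prime divisor $E$ on a log resolution of $(V,\Delta_j)$ has $A_{V,u\Delta_j}(E)=\frac12$. Then $A_Y(E)\le c/2$ by \eqref{eq:u}, and \eqref{eq:Delta} gives
\[
 \tfrac12\ge A_{V,\Delta_j}(E)\ge1-\frac{cc_1}{2j}.
\]
So $u=1$ whenever $j>cc_1$. For these $j$, \eqref{eq:u} and \eqref{eq:Delta} give $A_Y\le cA^j$.

\medskip
\emph{Step 4: Return to characteristic $p$.}
Fix $j>\max\{cc_1,\,c(2n+5)\}$. Let $\Sigma$ be a simple normal crossing divisor on $Y^j$ that supports $B^j$ and $K_{Y^j/Y}$. The inequality of Step~3 for the components of $\Sigma$ is an inequality between coefficients of divisors. It therefore also holds for the components $S$ of $\Sigma_i$. For any divisor $E$ over $X_i$ we get
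\[
 cA^j_i(E)-A_{Y_i}(E)=(c-1)A_{Y^j_i,\Sigma_i}(E)+\sum_S\bigl(cA^j_i(S)-A_{Y_i}(S)\bigr)\ord_E(S)\ge0 .
\]
By \eqref{eq:error},
\[
 A_{X_i}\ge\Bigl(\frac1c-\frac1j\Bigr)A_{Y_i}\ge\frac{2n+4}{j}A_{Y_i}\ge(2n+4)\,\bigl|A^j_i-A_{X_i}\bigr| .
\]
Theorem~\ref{thm:criterion}, applied to $(Y^j_i,B^j_i)$, shows that $X_i$ is smooth. This contradiction completes the proof.
\end{proof}

\section{Applications}
We use the theorem of Lagarias and Ziegler \cite{LZ91}: for $g\ge1$, there are only finitely many $N$-dimensional lattice polytopes in $\mathbb R^N$ with exactly $g$ interior lattice points, up to affine automorphisms of $\mathbb Z^N$.

\begin{proof}[Proof of Corollary~\ref{cor:toric}]
(1) Let $P$ be the convex hull of the primitive ray generators of the given toric variety. Let $V$ be the toric Fano variety whose cones are spanned by the proper faces of $P$. Its rays are among the original ones, so $X\dashrightarrow V$ is again a birational contraction. Lemma~\ref{lem:neg}(2) gives $A_V\ge A_X\ge1$.

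The toric divisor attached to a primitive vector $w$ has log discrepancy $\min\{\lambda\ge0:w\in\lambda P\}$. Hence the origin is the only interior lattice point of $P$, and there are finitely many possibilities for $P$ up to $\mathrm{GL}_n(\mathbb Z)$. So the Cartier index of $K_V$, and the degree of $V$ in a suitable embedding, are bounded in terms of $n$. Apply Theorem~\ref{thm:main}(b).

(2) After a monomial change of coordinates and multiplication of the equation by a monomial, the Newton polytope belongs to a finite list depending only on $n$ and $g$. The closure of the hypersurface in $\mathbb P^{n+1}$ then has bounded degree. Apply Theorem~\ref{thm:main}(a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alb}]
By Fan and Zhang \cite[Theorem~1.2 and Corollary~1.3]{FZ26}, the Albanese morphism $Z\to A$ is a fibration, and there is an isogeny $A'\to A$ such that $Z\times_AA'\to A'$ is Zariski locally the product with a fixed fiber $Z_0$. The generic fiber is smooth by Theorem~\ref{thm:main} or Corollary~\ref{cor:toric}, so $Z_0$ is smooth. Smoothness descends along the faithfully flat morphism $A'\to A$.
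\end{proof}

\section{Examples}
In both examples $k=\mathbb F_p(t)$. The constructions are classical.

\begin{example}\label{ex:curve}
Let $p$ be odd. The affine curve $y^2=x^p-t$ is regular, and it is not smooth at the point $y=0$. Its regular projective model has genus $(p-1)/2\ge1$, so its canonical divisor is nef. It is birational to a plane curve of degree $p$. Thus $p_0(1,d)$ is at least as large as every odd prime $p\le d$.
\end{example}

\begin{example}\label{ex:blowup}
Let $S$ be the blow-up of $\mathbb P^2_k$ at the closed point $y=x^p-t=0$. Then $S$ is regular. One of its charts is $x^p-t=uy$, which is not smooth at $u=y=0$.

Let $H$ be the pullback of a line, $E$ the exceptional curve, and $C\sim H-E$ the strict transform of the line $y=0$. Over $k$ we have $E^2=-p$, $C^2=1-p$ and $C\cdot E=p$, so $C$ and $E$ span the cone of curves. The divisor $-K_S\sim2H+C$ has degree $3-p$ on $C$ and degree $p$ on $E$. It is therefore nef exactly when $p\le3$.

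On the other hand, the divisor
\[
 -\bigl(K_S+(1-\tfrac1p)C\bigr)\sim_{\mathbb Q}2H+\tfrac1pC
\]
has degrees $1+\frac1p$ on $C$ and $1$ on $E$, so it is ample for every $p$. The pair $(S,(1-\frac1p)C)$ is klt. Hence in every characteristic there is a regular, non-smooth surface of Fano type with a birational morphism to $\mathbb P^2$.
\end{example}

\end{document}
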